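\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\ddb}{\mathrm i\partial\bar\partial}
\newcommand{\BB}{\mathbb B}

\title{A short proof of the K\"ahler Ricci pinching theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deng and Ji that a complete
noncompact K\"ahler manifold of complex dimension $m\geq2$ with
$\Ric\geq\varepsilon Rg\geq0$ is Ricci-flat. If it were not, a count of
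holomorphic sections would produce a positive supersolution of
$-\Delta+aR$ in $L^{m/(m-1)}$ for every $a>0$. The Bochner formula
excludes this when $a$ is small.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A complete manifold with $\Ric\geq cg$ for a constant $c>0$ is compact, by
the theorem of Bonnet and Myers. The following scale-invariant analogue, in
which $R$ is the scalar curvature, was put forward by Hamilton in dimension
three and by Ni~\cite{Ni05} in general.

\begin{conj}[Hamilton--Ni]\label{conj:HN}
A connected complete noncompact Riemannian manifold of dimension $n\geq3$ is
Ricci-flat if, for some constant $\varepsilon>0$,
\begin{equation}\label{eq:pinching}
 \Ric\geq\varepsilon Rg\geq0.
\end{equation}
\end{conj}

The case $n=3$ was settled through the Ricci flow by Chen--Zhu~\cite{CZ},
Lott~\cite{Lott}, Deruelle--Schulze--Simon~\cite{DSS} and, in full
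generality, Lee--Topping~\cite{LT}. For every $n\geq4$, Yin~\cite{Yin2} has
recently constructed Riemannian counterexamples.

For K\"ahler manifolds, the conjecture was proved under further curvature or
volume hypotheses by Ni--Shi--Tam~\cite{NST}, Liu--Ni~\cite{LiuNi} and
Yin~\cite{Yin1}. Deng and Ji~\cite{DJ} removed all such hypotheses. They
estimate the integrals of $R^2,\ldots,R^m$ inductively, using mixed
Hodge--Riemann relations and the resolvents of a family of weighted
operators, and finish with an iteration over balls. Yin
\cite[Theorem~D(1), Sections~20--21]{Yin2} gave another proof, which also
covers certain incomplete manifolds. Pang~\cite{Pang} treats pinching
constants that decay at infinity, assuming that the top power of the Ricci
form is integrable.

The purpose of this paper is to give a simpler proof of the theorem of Deng
and Ji.

\begin{theorem}[{\cite[Theorem~1.1]{DJ}}]\label{thm:main}
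A connected complete K\"ahler manifold of complex dimension $m\geq2$ that
satisfies \eqref{eq:pinching} for some constant $\varepsilon>0$ is compact
or Ricci-flat.
\end{theorem}

Let $M$ be noncompact, of real dimension $n=2m$. For a constant $a>0$ put
$L_a=-\Delta+aR$. We ask whether there is a smooth function $h$ on $M$ with
\begin{equation}\label{eq:super}
 h>0,\qquad L_ah\geq0,\qquad L_ah\not\equiv0,\qquad
 \int_Mh^{\frac n{n-2}}<\infty.
\end{equation}
Pinching shows that there is none for $a=\frac{n-2}{n-1}\varepsilon$.
Indeed, a multiple of $h$ would dominate $|\nabla u|^{(n-2)/(n-1)}$ for a
function $u$ that is harmonic near infinity and has nonzero flux, and this
contradicts Bishop's volume bound. On the other hand, if $M$ is K\"ahler,
$\Ric\geq0$, and $\Ric>0$ at one point, then there is one for every $a>0$.
By duality this comes down to the estimate
\[
 \inf_{\BB}w\leq C\norm{L_aw}_{L^m(\Omega)}
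 \qquad\text{when }L_aw>0\text{ and }w|_{\partial\Omega}=0,
\]
where $\BB$ is a fixed small ball and $C$ is independent of the domain
$\Omega$. We obtain it by counting holomorphic sections of $K_M^{-k}$ with
the weight $e^{kw}$.

No integral of the curvature is estimated. The proof needs no induction,
mixed forms or iteration over balls, and it is the same for all $m\geq2$.
Its main external input is H\"ormander's $L^2$ estimate.

The individual techniques are classical. Square-integrable anticanonical
sections were used on complete K\"ahler manifolds by Mok~\cite{Mok} and
Ni~\cite{Ni98}, and their Bergman function is used in \cite{NC} to bound the
top Ricci integral in the noncollapsed case. Our count is a trace version of
Berman's proof~\cite{Berman} of Demailly's weak holomorphic Morse inequality.
The exponent $\frac{n-2}{n-1}$ goes back to Stein--Weiss~\cite{SW}, and the
comparison of a gradient with a supersolution is in the spirit of
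\cite{HSU,PRS}. Harmonic functions were applied to
Conjecture~\ref{conj:HN}, for $n=3$ and superquadratic volume growth,
in~\cite{BMOP}. What we add is the observation that the two halves of the
argument meet at the same exponent $\frac n{n-2}=\frac m{m-1}$.

Section~\ref{sec:preliminaries} states the standard facts that we use.
Section~\ref{sec:riemannian} proves the nonexistence of $h$, and
Section~\ref{sec:kahler} proves its existence. The two are combined in
Section~\ref{sec:proof}.

\medskip
\noindent\textbf{Declaration of AI use.}
The argument and the text of this paper were produced by an AI model.

\section{Preliminaries}\label{sec:preliminaries}

Until Section~\ref{sec:proof}, $(M,g)$ is connected, complete and noncompact,
of real dimension $n\geq3$, with $\Ric\geq0$. We write
$\Delta=\operatorname{div}\nabla$ and $v_+=\max\{v,0\}$. Integrals refer to
the Riemannian measure unless another is shown.

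\subsection*{Bochner inequalities}
Let $u$ be smooth and put $y=|\nabla u|$. Where $y>0$, the Bochner formula
reads
\[
 y\Delta y=|\nabla^2u|^2-|\nabla y|^2
   +\ip{\nabla\Delta u}{\nabla u}+\Ric(\nabla u,\nabla u).
\]
In an orthonormal frame with $e_1=\nabla u/y$, we have
$|\nabla y|^2=\sum_ju_{1j}^2$ and
$|\nabla^2u|^2\geq u_{11}^2+2\sum_{j>1}u_{1j}^2
+\frac1{n-1}(\Delta u-u_{11})^2$. Thus $|\nabla^2u|^2\geq|\nabla y|^2$, and
$|\nabla^2u|^2\geq\frac n{n-1}|\nabla y|^2$ if $\Delta u=0$. Under
\eqref{eq:pinching} we obtain, on $\{y>0\}$,
\begin{align}
 y\Delta y&\geq\varepsilon Ry^2+\ip{\nabla\Delta u}{\nabla u},
       \label{eq:kato}\\
 \Delta y^p&\geq p\varepsilon Ry^p
   \quad\text{on open sets where $u$ is harmonic},
   \qquad p=\frac{n-2}{n-1}.\label{eq:refined}
\end{align}
The second line uses
$\Delta y^p=py^{p-2}\bigl(y\Delta y-\frac1{n-1}|\nabla y|^2\bigr)$.

\subsection*{Volume growth and a Liouville theorem}
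The volume of $M$ is infinite, by the theorem of Calabi and Yau~\cite{Yau}.
Fix $o\in M$, and let $\eta_r$ be a Lipschitz cutoff that equals $1$ on
$B(o,r)$, vanishes outside $B(o,2r)$, and has $|\nabla\eta_r|\leq1/r$.
Bishop's bound $\operatorname{Vol}B(o,2r)\leq Cr^n$ gives
\begin{equation}\label{eq:cutoff}
 \sup_{r>0}\norm{\nabla\eta_r}_{L^n(M)}<\infty.
\end{equation}
We use Yau's Liouville theorem~\cite{Yau} in the following form.

\begin{lemma}\label{lem:liouville}
Let $v$ be continuous on $M$, and smooth with $\Delta v\geq0$ on $\{v>0\}$.
Let $1<t<\infty$. If $(v-\delta)_+\in L^t(M)$ for every $\delta>0$, then
$v\leq0$.
\end{lemma}

\begin{proof}
The function $\zeta=(v-\delta)_+$ is locally Lipschitz and weakly subharmonic
on $M$. Testing with $\eta_r^2(\zeta+\kappa)^{t-1}$ and letting
$\kappa\downarrow0$ gives
\[
 \int_{\{\zeta>0\}}\eta_r^2\zeta^{t-2}|\nabla\zeta|^2
 \leq\frac4{(t-1)^2r^2}\int_M\zeta^t.
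\]
Letting $r\to\infty$ shows that $\zeta$ is constant. Since the volume is
infinite, $\zeta=0$. Now let $\delta\downarrow0$.
\end{proof}

\subsection*{Local elliptic estimates}
Since $aR\geq0$, the operator $L_a$ obeys the strong maximum principle, and
its Dirichlet problem is uniquely solvable on smooth relatively compact
domains. We also need two local inequalities.

\smallskip
\noindent\emph{Mean value inequality.}
For each compact $D\subset M$ there is $r_D>0$ with the following property.
If $x\in D$, $r<r_D$, and $U\geq0$ is smooth with $r^2\Delta U\geq-2U$ on
$B(x,r)$, then
\begin{equation}\label{eq:mean}
 U(x)\leq C_nr^{-n}\int_{B(x,r)}U,
\end{equation}
where $C_n$ depends only on $n$. This is \cite[Theorem~9.20]{GT}, because for
small $r$ the metric $r^{-2}g$ on $B(x,r)$ is, in normal coordinates,
$C^1$-close to the Euclidean metric on the unit ball, uniformly in $x\in D$.

\smallskip
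\noindent\emph{Weak Harnack inequality} \cite[Theorem~8.18]{GT}.
Let $\BB=\{|z|<1\}$ and $4\BB=\{|z|<4\}$ be balls that are relatively compact
in a coordinate chart. If $w\geq0$ is smooth and $L_aw\geq0$ on $4\BB$, then
\begin{equation}\label{eq:harnack}
 \int_{\BB}w\leq C\inf_{\BB}w,
\end{equation}
with $C$ independent of $w$.

\subsection*{The $L^2$ estimate for $\bar\partial$}
Suppose that $M$ is K\"ahler, with K\"ahler form $\omega$. The anticanonical
bundle $K_M^{-1}$ has curvature form
$\rho=-\ddb\log\det(g_{i\bar j})$, the Ricci form. Taking the trace shows
that a holomorphic section $s$ of $K_M^{-k}$ satisfies
\begin{equation}\label{eq:log}
 \Delta\log|s|^2=-kR\qquad\text{where }s\neq0.
\end{equation}
The next statement is H\"ormander's estimate on a complete K\"ahler manifold;
see Demailly \cite[Th\'eor\`eme~5.1]{Dem}.

\begin{theorem}\label{thm:hormander}
Let $E$ be a Hermitian holomorphic line bundle with curvature form $\Theta$
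on a complete K\"ahler manifold $M$. Let $\Phi$ be locally the sum of a
plurisubharmonic function and a smooth function, and suppose that
$\Theta+\ddb\Phi\geq\lambda\omega$ with $\lambda\geq0$ continuous. Let
$\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with values in
$K_M\otimes E$, compactly supported in an open set on which $\lambda>0$ and
$\Phi$ is smooth. Then there is a section $v$ of $K_M\otimes E$ with
\[
 \bar\partial v=\alpha,\qquad
 \int_M|v|^2e^{-\Phi}\leq\int_M\lambda^{-1}|\alpha|^2e^{-\Phi}.
\]
\end{theorem}

The solution of least weighted norm is the one orthogonal to the holomorphic
sections, so it depends linearly on $\alpha$.

\section{Harmonic functions and Ricci pinching}\label{sec:riemannian}

This section makes no use of a complex structure.

\begin{proposition}\label{prop:nonexistence}
If \eqref{eq:pinching} holds and $a=\frac{n-2}{n-1}\varepsilon$, then no
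smooth function $h$ satisfies \eqref{eq:super}.
\end{proposition}

\begin{proof}
Suppose that $h$ does. Taking a small bump function supported in
$\{L_ah>0\}$, we find $f\in C_c^\infty(M)$ with $\int_Mf>0$ and
$|\nabla f|\leq L_ah$.

\smallskip
\noindent\emph{A solution of $-\Delta u=f$ with $|\nabla u|\leq h$.}
For $\tau>0$, the Riesz representation theorem gives a solution
$u_\tau\in W^{1,2}(M)$ of $\tau u_\tau-\Delta u_\tau=f$. It is smooth, and
testing with $u_\tau$ gives $\norm{\tau u_\tau}_{L^2}\leq\norm f_{L^2}$. Put
$y=|\nabla u_\tau|$. Since
$\ip{\nabla\Delta u_\tau}{\nabla u_\tau}\geq-|\nabla f|\,y$, inequality
\eqref{eq:kato} shows that on $\{y>h\}$
\[
 \Delta y\geq\varepsilon Ry-|\nabla f|\geq aRh-L_ah=\Delta h.
\]
As $(y-h)_+\leq y\in L^2(M)$, Lemma~\ref{lem:liouville} gives
$|\nabla u_\tau|\leq h$.

By the Arzel\`a--Ascoli theorem, $u_\tau-u_\tau(o)$ converges locally
uniformly to a function $u$ along a sequence $\tau\to0$. The functions
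$\tau u_\tau$ are bounded in $L^2(M)$ and have gradients bounded by $\tau h$.
A subsequence therefore converges locally uniformly to a constant in
$L^2(M)$, which is zero because the volume is infinite. Hence $-\Delta u=f$
in the sense of distributions. So $u$ is smooth, and $|\nabla u|\leq h$.

\smallskip
\noindent\emph{An improved gradient bound.}
Let $p=\frac{n-2}{n-1}$, so that $a=p\varepsilon$. Choose $A>0$ so large that
$v=|\nabla u|^p-Ah$ is negative on $\supp f$. On $\{v>0\}$ the function $u$
is harmonic and $\nabla u\neq0$, so \eqref{eq:refined} and $\Delta h\leq aRh$
give $\Delta v\geq aRv\geq0$. Since $0<p<1$, for every $\delta>0$ we have
\[
 (v-\delta)_+\leq(h^p-\delta)_+\leq\delta^{1-1/p}h\in L^{\frac n{n-2}}(M).
\]
Lemma~\ref{lem:liouville} now yields $|\nabla u|^p\leq Ah$. Consequently
\[
 \int_M|\nabla u|^{\frac n{n-1}}\leq\int_M(Ah)^{\frac n{n-2}}<\infty.
\]

\smallskip
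\noindent\emph{The flux.}
For large $r$, H\"older's inequality gives
\[
 \int_Mf=\int_M\ip{\nabla u}{\nabla\eta_r}
 \leq\norm{\nabla\eta_r}_{L^n(M)}
   \left(\int_{M\setminus B(o,r)}|\nabla u|^{\frac n{n-1}}\right)^{\frac{n-1}n}.
\]
By \eqref{eq:cutoff}, the right side tends to zero as $r\to\infty$. This
contradicts $\int_Mf>0$.
\end{proof}

\section{Anticanonical sections and integrable supersolutions}\label{sec:kahler}

This section makes no use of pinching. We assume that $M$ is K\"ahler of
complex dimension $m\geq2$, that $\Ric\geq0$, and that $\Ric>0$ at a point
$o$. Choose holomorphic coordinates $z$ centered at $o$ such that
$4\BB=\{|z|<4\}$ is relatively compact in the chart and $\Ric>0$ on it. As
before, $\BB=\{|z|<1\}$.

\subsection*{Sections controlled by a fixed ball}
The first lemma is the usual construction of sections with prescribed jets,
with attention to the constants.

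\begin{lemma}\label{lem:sections}
There are constants $c_0,C_0>0$ and, for arbitrarily large integers $k$,
finite-dimensional spaces $\mathcal H_k$ of holomorphic sections of
$K_M^{-k}$ such that
\begin{equation}\label{eq:sections}
 \dim\mathcal H_k\geq c_0k^m,\qquad
 \int_M|s|^2\leq e^{C_0k}\int_{\BB}|s|^2\quad\text{for all }s\in\mathcal H_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\partial_{z_1}\wedge\cdots\wedge\partial_{z_m}$, and let $dV_0$
be Lebesgue measure in the chart. Choose $\chi\in C_c^\infty(\BB)$ with
$0\leq\chi\leq1$ and $\chi=1$ near $o$. The function
$\varphi=\chi\log|z|^2\leq0$ is plurisubharmonic near $o$, smooth elsewhere,
and compactly supported in $\BB$, where $\rho>0$. Hence
$\ell\rho+\ddb\varphi\geq0$ on $M$ for some integer $\ell\geq1$.

Let $j\geq0$ be an integer, put $k=\ell(j+m)$, and let $P(z)$ be a polynomial
of degree at most $j$. We apply Theorem~\ref{thm:hormander} with
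\[
 E=K_M^{-k-1},\qquad\Phi=(j+m)\varphi,\qquad
 \alpha=\bar\partial(\chi P\sigma^k).
\]
Here $\Theta+\ddb\Phi=\rho+(j+m)(\ell\rho+\ddb\varphi)\geq\rho$, so we may
take $\lambda$ to be the least Ricci eigenvalue. The form $\alpha$ is
supported in a fixed compact subset of $\BB\setminus\{o\}$. The solution $v$
of least norm therefore satisfies
\[
 \int_M|v|^2\leq\int_M|v|^2e^{-\Phi}\leq C^k\int_{\BB}|P|^2\,dV_0,
\]
where $C$ denotes constants independent of $j$ and $P$. The section
$s_P=\chi P\sigma^k-v$ is holomorphic and depends linearly on $P$.

Near $o$, the section $v$ is holomorphic and $|v|^2|z|^{-2(j+m)}$ is
integrable, so $v$ vanishes to order greater than $j$. Thus $P$ is the Taylor
polynomial of degree $j$ of the holomorphic function $s_P/\sigma^k$.
Homogeneous polynomials of different degrees are orthogonal in
$L^2(\BB,dV_0)$, and so, with $C$ increasing from step to step,
\[
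 \int_M|s_P|^2\leq C^k\int_{\BB}|P|^2\,dV_0
 \leq C^k\int_{\BB}|s_P/\sigma^k|^2\,dV_0\leq C^k\int_{\BB}|s_P|^2.
\]
The map $P\mapsto s_P$ is injective. Its image $\mathcal H_k$ has dimension
$\binom{j+m}m\geq\bigl(\frac k{\ell m}\bigr)^m$.
\end{proof}

\subsection*{A uniform estimate for the Dirichlet problem}
Fix $a>0$. From now on, $\Omega$ denotes a smooth, connected, relatively
compact domain containing $4\BB$.

\begin{lemma}\label{lem:dirichlet}
Let $\psi$ be smooth and positive on $\overline\Omega$, and let $w$ solve
$L_aw=\psi$ in $\Omega$ with $w=0$ on $\partial\Omega$. Then
\begin{equation}\label{eq:dirichlet}
 \inf_{\BB}w\leq C\norm\psi_{L^m(\Omega)},
\end{equation}
where $C$ is independent of $\Omega$ and $\psi$.
\end{lemma}

\begin{proof}
By the maximum principle, $w>0$ in $\Omega$. Put $b=1+1/a$. After multiplying
$w$ and $\psi$ by the same constant, we may assume that $\inf_{\BB}w=b+C_0$.
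We must then bound $\int_\Omega\psi^m$ from below. The set $D=\{w\geq b\}$ is
a compact subset of $\Omega$ containing $\BB$. For $s\in\mathcal H_k$ put
\[
 U_s=|s|^2e^{kw},\qquad\norm s^2=\int_\Omega U_s.
\]

\smallskip
\noindent\emph{Half of the mass lies in $D$.}
By \eqref{eq:sections},
\[
 \int_{\Omega\setminus D}U_s\leq e^{kb}\int_M|s|^2
 \leq e^{k(b+C_0)}\int_{\BB}|s|^2\leq\int_{\BB}U_s.
\]
Therefore
\begin{equation}\label{eq:half}
 \norm s^2\leq2\int_DU_s.
\end{equation}

\smallskip
\noindent\emph{A pointwise bound on $D$.}
On the open neighborhood $\{w>1/a\}$ of $D$, away from the zeros of $s$,
equation \eqref{eq:log} gives
\[
 \Delta\log U_s=k\bigl((aw-1)R-\psi\bigr)\geq-k\psi.
\]
Hence $\Delta U_s\geq-k\psi U_s$ there. This inequality also holds at the
zeros of $s$, which are minima of the smooth function $U_s$. For $x\in D$ put
$r=(k\psi(x))^{-1/2}$. Fix $k$ so large that, for every $x\in D$, we have
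$r<r_D$, $B(x,r)\subset\{w>1/a\}$, and $\psi\leq2\psi(x)$ on $B(x,r)$. Then
\eqref{eq:mean}, with $n=2m$, gives
\begin{equation}\label{eq:pointwise}
 U_s(x)\leq C_nk^m\psi(x)^m\norm s^2,\qquad x\in D,\quad s\in\mathcal H_k.
\end{equation}

\smallskip
\noindent\emph{The count.}
Let $s_1,\ldots,s_N$ be an orthonormal basis of $\mathcal H_k$ for
$\norm\cdot$. The sum $\sum_iU_{s_i}(x)$ does not depend on the basis, and
for a given $x$ the basis can be chosen so that $s_2,\ldots,s_N$ vanish at
$x$. By \eqref{eq:pointwise}, this sum is at most $C_nk^m\psi^m$ on $D$.
Now \eqref{eq:sections} and \eqref{eq:half} give
\[
 c_0k^m\leq N\leq2\int_D\sum_iU_{s_i}\leq2C_nk^m\int_\Omega\psi^m.
\]
The choice of $k$ depended on $\Omega$ and $\psi$, but $k^m$ cancels. We are
left with $\int_\Omega\psi^m\geq c_0/(2C_n)$, which proves
\eqref{eq:dirichlet} with $C=(b+C_0)(2C_n/c_0)^{1/m}$.
\end{proof}

\begin{proposition}\label{prop:existence}
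Under the assumptions of this section, for every $a>0$ there is a smooth
function $h$ satisfying \eqref{eq:super}.
\end{proposition}

\begin{proof}
Fix $\phi\in C_c^\infty(\BB)$ with $0\leq\phi\leq1$ and $\phi\not\equiv0$.
Let $h_\Omega>0$ solve $L_ah_\Omega=\phi$ in $\Omega$ with zero boundary
values. For $\psi$ and $w$ as in Lemma~\ref{lem:dirichlet}, Green's formula,
\eqref{eq:harnack} and \eqref{eq:dirichlet} give
\[
 \int_\Omega h_\Omega\psi=\int_\Omega\phi w\leq\int_{\BB}w
 \leq C\norm\psi_{L^m(\Omega)},
\]
with $C$ independent of $\Omega$ and $\psi$. Such $\psi$ are dense among the
nonnegative functions in $L^m(\Omega)$, so
$\norm{h_\Omega}_{L^{m/(m-1)}(\Omega)}\leq C$.

Let $\Omega$ run through an increasing exhaustion of $M$. By the maximum
principle the functions $h_\Omega$ increase. By monotone convergence their
limit $h$ belongs to $L^{m/(m-1)}(M)$ and solves $L_ah=\phi$ in the sense of
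distributions. Thus $h$ is smooth, and it is positive since
$h\geq h_\Omega$. Finally, $\frac m{m-1}=\frac n{n-2}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ is neither compact nor Ricci-flat. Since $\Ric\geq0$, there
is a point $o$ with $R(o)>0$, and \eqref{eq:pinching} gives $\Ric>0$ at $o$.
Let $n=2m\geq4$ and $a=\frac{n-2}{n-1}\varepsilon$.
Proposition~\ref{prop:existence} provides a function satisfying
\eqref{eq:super}, which contradicts Proposition~\ref{prop:nonexistence}.
\end{proof}

\begin{rem}
The argument covers every $\varepsilon>0$ because the size of $a$ affects
only the constants in Section~\ref{sec:kahler}. There is no such freedom in
the exponent. On $\mathbb R^n$, the function $(1+|x|^2)^{(2-n)/2}$ is
strictly superharmonic and lies in $L^t$ for every $t>\frac n{n-2}$, so
Proposition~\ref{prop:nonexistence} fails for every larger exponent.
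\end{rem}

\begin{thebibliography}{99}

\bibitem{BMOP} L.~Benatti, C.~Mantegazza, F.~Oronzio and A.~Pluda,
\emph{A note on Ricci-pinched three-manifolds}, preprint, 2024.

\bibitem{Berman} R.~Berman, \emph{Bergman kernels and local holomorphic Morse
inequalities}, Math. Z. \textbf{248} (2004), 325--344.

\bibitem{CZ} B.-L.~Chen and X.-P.~Zhu, \emph{Complete Riemannian manifolds
with pointwise pinched curvature}, Invent. Math. \textbf{140} (2000),
423--452.

\bibitem{Dem} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur
$\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une
vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{15} (1982), 457--511.

\bibitem{DJ} Y.~Deng and R.~Ji, \emph{Complete K\"ahler manifolds with
pinched Ricci curvature}, arXiv:2610.40419.

\bibitem{DSS} A.~Deruelle, F.~Schulze and M.~Simon, \emph{Initial stability
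estimates for Ricci flow and three dimensional Ricci-pinched manifolds},
arXiv:2203.15313.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HSU} H.~Hess, R.~Schrader and D.~A.~Uhlenbrock, \emph{Domination of
semigroups and generalization of Kato's inequality}, Duke Math. J.
\textbf{44} (1977), 893--904.

\bibitem{NC} \emph{Holomorphic functions, limits and deformation finiteness
for noncollapsed K\"ahler manifolds}, preprint, arXiv:2612.26793.

\bibitem{LT} M.-C.~Lee and P.~M.~Topping, \emph{Three-manifolds with
non-negatively pinched Ricci curvature}, arXiv:2204.00504.

\bibitem{LiuNi} G.~Liu and L.~Ni, \emph{Ricci pinching on complete K\"ahler
manifolds}, arXiv:2610.16563.

\bibitem{Lott} J.~Lott, \emph{On 3-manifolds with pointwise pinched
nonnegative Ricci curvature}, Math. Ann. \textbf{388} (2024), 2787--2806.

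\bibitem{Mok} N.~Mok, \emph{An embedding theorem of complete K\"ahler
manifolds of positive Ricci curvature onto quasi-projective varieties},
Math. Ann. \textbf{286} (1990), 373--408.

\bibitem{Ni98} L.~Ni, \emph{Vanishing theorems on complete K\"ahler manifolds
and their applications}, J. Differential Geom. \textbf{50} (1998), 89--122.

\bibitem{Ni05} L.~Ni, \emph{Ancient solutions to K\"ahler--Ricci flow},
Math. Res. Lett. \textbf{12} (2005), 633--653.

\bibitem{NST} L.~Ni, Y.~Shi and L.-F.~Tam, \emph{Poisson equation,
Poincar\'e--Lelong equation and curvature decay on complete K\"ahler
manifolds}, J. Differential Geom. \textbf{57} (2001), 339--388.

\bibitem{Pang} X.~Pang, \emph{A sharp integral criterion for Ricci pinching
at infinity on complete K\"ahler manifolds}, arXiv:2612.41072.

\bibitem{PRS} S.~Pigola, M.~Rigoli and A.~G.~Setti, \emph{Vanishing theorems
on Riemannian manifolds, and geometric applications}, J. Funct. Anal.
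\textbf{229} (2005), 424--461.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{On the theory of harmonic
functions of several variables.~I}, Acta Math. \textbf{103} (1960), 25--62.

\bibitem{Yau} S.-T.~Yau, \emph{Some function-theoretic properties of complete
Riemannian manifold and their applications to geometry}, Indiana Univ.
Math. J. \textbf{25} (1976), 659--670.

\bibitem{Yin1} H.~Yin, \emph{Ricci pinching on complete K\"ahler manifolds
with nonnegative bisectional curvature}, arXiv:2610.22969.

\bibitem{Yin2} H.~Yin, \emph{Ricci pinching on Riemannian manifolds},
arXiv:2612.24961.

\end{thebibliography}

\end{document}
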